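# A short proof of the Grove–Shankar–Ziller theorem on isometry groups of Eschenburg spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grove, Shankar and Ziller proved that the isometry group of a positively curved Eschenburg space in the family $\mathcal E_2$ has dimension 11, 9, 7 or 5, and determined when each value occurs. Their proof uses several classification theorems for positive curvature. We give a short proof from textbook facts that makes no use of sectional curvature. We lift isometries to $\mathrm{SU}(3)$ and read off the possible Weyl reflections from the isotropy of the diagonal torus. The same argument gives the full isometry group of every positively curved Eschenburg space.

## 1. Introduction

### The theorem

Let $P=\mathrm{SU}(3)$. Let $L$ be the group of maps $A\mapsto BAD^{-1}$ of $P$ with $B,D\in \mathrm{SU}(3)$. Allowing $B,D\in\mathrm U(3)$ with $\det B=\det D$ gives the same maps. Let $T\subset L$ be the 4-torus given by diagonal $B$ and $D$.

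For $a,b\in\mathbb Z^3$ with $\sum a_i=\sum b_i$, let $S\subset T$ be the circle
$$A\longmapsto \operatorname{diag}(z^{a_1},z^{a_2},z^{a_3})\,A\,\operatorname{diag}(z^{b_1},z^{b_2},z^{b_3})^{-1},\qquad |z|=1 .$$
We assume that $S$ acts freely. The simply connected manifold $E=P/S$ is an *Eschenburg space*.

Let $Z$ be the centralizer of $S$ in $L$. It is connected, and consists of the maps for which $B$ commutes with $\operatorname{diag}(a)$ and $D$ commutes with $\operatorname{diag}(b)$. Hence
$$\dim Z=4+2m,\qquad m:=\#\{i<j: a_i=a_j\}+\#\{i<j: b_i=b_j\}.$$
The group $Z/S$ acts on $E$.

The *positively curved* Eschenburg spaces [E] are those which satisfy the following condition, possibly after interchanging $a$ and $b$ (by $A\mapsto A^{-1}$) and reordering entries:

> $(+)$ The numbers $b_1,b_2$ lie strictly on one side of the interval $[\min a,\max a]$, and $b_3$ lies strictly on the other.

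In this normal form, an *Eschenburg metric* is one induced by a left-invariant metric on $P$ that is right-invariant under the upper left block $\mathrm U(2)$. See [GSZ, §1] and [DJ, §1] for these conventions. Since $b_3\neq b_1,b_2$, such a metric is $Z$-invariant. It is also invariant under $\kappa(A)=\bar A$, because it comes from rescaling the bi-invariant inner product on the three summands of $\mathfrak{su}(3)=\mathfrak{su}(2)\oplus\mathbb R\oplus\mathbb C^2$.

The family $\mathcal E_2$ consists of the positively curved spaces, with their Eschenburg metrics, given by
$$a=(p_1,p_2,p_3),\qquad b=(0,0,p_1+p_2+p_3).$$
Here freeness means that the $p_i$ are pairwise coprime. The Aloff–Wallach spaces form the subfamily $\mathcal A$ with $\sum p_i=0$. The spaces $E_p$ with $a=(1,1,p)$, $p\ge1$, form the subfamily $\mathcal E_1$. These two subfamilies share the space $A_{1,1}=E_1$.

**Theorem A** (Grove–Shankar–Ziller [GSZ]). *For $E\in\mathcal E_2$,*
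$$\dim\operatorname{Iso}(E)=\begin{cases}11& E=A_{1,1},\\ 9& E\in\mathcal A-\{A_{1,1}\},\\ 7& E\in\mathcal E_1-\{A_{1,1}\},\\ 5& E\in\mathcal E_2-(\mathcal E_1\cup\mathcal A).\end{cases}$$

### Previous work

The only earlier proof I know is that of [GSZ]. It excludes enlargements of $Z/S$ case by case, using:

- the Grove–Searle theorems on maximal symmetry rank and on fixed point homogeneous manifolds [GS1, GS2];
- Wilking's theorem on the symmetry degree [Wk];
- the classification of positively curved homogeneous spaces, and Shankar's computation of their isometry groups [S1];
- the Grove–Wilking–Ziller classification in cohomogeneity one [GWZ];
- Shankar's inhomogeneity theorem [S2], the order of $H^4(E)$, and Kruggel's formula for the first Pontrjagin class [Kr].

Statements from [GSZ] refer here to its May 2006 arXiv version. That version also shows that $\operatorname{Iso}(E_p)$ has two components. For $\mathcal E_2-(\mathcal E_1\cup\mathcal A)$ the authors suspect the same but do not prove it. They do not treat the Eschenburg spaces outside $\mathcal E_2$ there, although [FZ] credits [GSZ] with the identity component for those spaces too. Their separate results on Bazaikin spaces, the six-dimensional flag and free actions of finite groups are not discussed here.

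### What is new

The main contribution is the proof, which uses none of the results listed above and treats all cases at once. It yields the following statement.

**Theorem 1.** *Let $E$ be any Eschenburg space and let $g$ be any $T$-invariant Riemannian metric on $E$. Then*
$$\dim\operatorname{Iso}(E,g)\le 3+2m .$$
*If $g$ is $Z$-invariant, then equality holds and the identity component $\operatorname{Iso}_0(E,g)$ is $Z/S$.*

Unlike Theorem A, this needs no assumption on curvature or on how the metric is constructed. A short supplement, not needed for Theorem A, confirms the suspicion mentioned above.

**Theorem 2.** *For every positively curved Eschenburg space with an Eschenburg metric, $\operatorname{Iso}(E)=(Z/S)\rtimes\langle\kappa\rangle$. In particular, it has exactly two components.*

Theorem 1 uses only the following standard facts.

1. The isometry group of a compact Riemannian manifold is a compact Lie group. An isometry of a connected manifold is determined by its value and differential at one point.
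2. Each de Rham class on a closed Riemannian manifold has a unique harmonic representative. A flat principal bundle over a simply connected base has a parallel section.
3. A compact connected Lie group with maximal torus $T$ and $r$ pairs of roots has dimension $\dim T+2r$. These pairs define $r$ distinct reflections of the Lie algebra of $T$, each induced by an element normalizing $T$ [BtD, Ch. V].

Several ideas have precedents. The configuration of submanifolds in §2 appears in Florit–Ziller [FZ]. Restricting Weyl reflections by their action on isotropy data, and by their traces, is a method from the study of torus manifolds [Wm, KM]. Kuroki [Ku] bounds extensions of torus actions using an isotropy graph. The lifting in §3 is the classical prequantization argument [Ko].

## 2. The diagonal torus acting on SU(3)

Nothing in this section depends on $a$ or $b$. Write the Lie algebra of $T$ as $\mathfrak t=V\oplus V$, where $V=\{x\in\mathbb R^3:\sum x_i=0\}$. The element $\exp(x,y)$ multiplies the entry $A_{ij}$ by $e^{\sqrt{-1}(x_i-y_j)}$. Put
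$$u_i=3e_i-(1,1,1)\in V,\qquad v_{ij}=(u_i,u_j)\in\mathfrak t .$$
Define six *vertices*, indexed by the permutations $\sigma$ of $\{1,2,3\}$, and nine *edges*:
$$C_\sigma=\{A\in P: A_{ij}=0\text{ unless }j=\sigma(i)\},\qquad F_{ij}=\{A\in P:|A_{ij}|=1\}\cong \mathrm U(2).$$

We record three elementary observations.

**(a)** The vertex $C_\sigma$ is a single $T$-orbit. Its isotropy group $T_\sigma$ is given by $B_{ii}=D_{\sigma(i)\sigma(i)}$ for all $i$. Its isotropy algebra is the plane
$$\mathfrak t_\sigma=\{(x,y):x_i=y_{\sigma(i)}\text{ for all }i\}.$$
These six planes are the only two-dimensional isotropy algebras, and $C_\sigma$ is the whole fixed set of $T_\sigma$. Indeed, every $A\in P$ has $\prod_i A_{i\sigma(i)}\ne0$ for some $\sigma$. Its isotropy algebra then lies in $\mathfrak t_\sigma$, and any further nonzero entry of $A$ cuts it down properly.

If $\sigma\ne\sigma'$ have the same parity, then $T_\sigma\cap T_{\sigma'}=\{1\}$. This is because $\sigma^{-1}\sigma'$ is a 3-cycle, so the two sets of equations force $B$ and $D$ to be the same scalar matrix.

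**(b)** The edge $F_{ij}$ is the fixed set of $\exp(\mathbb Rv_{ij})$, and
$$C_\sigma\subset F_{ij}\iff\sigma(i)=j\iff v_{ij}\in\mathfrak t_\sigma .$$
An even permutation $\sigma$ and an odd permutation $\tau$ agree in exactly one place. So $C_\sigma$ and $C_\tau$ are joined by exactly one edge $F_{ij}$, and $\mathfrak t_\sigma\cap\mathfrak t_\tau=\mathbb Rv_{ij}$. The vertices and edges thus form the complete bipartite graph $K_{3,3}$.

**(c)** At a point of $C_\sigma$, the normal space of $C_\sigma$ in $P$ is the direct sum of its normal planes in the three edges containing it. The group $T_\sigma$ rotates these planes, and it can rotate any two of them through arbitrarily prescribed angles.

At the identity matrix, this is the decomposition of $\mathfrak{su}(3)$ under conjugation by diagonal matrices. The three planes are the root planes, with angles $x_2-x_3$, $x_1-x_3$ and $x_1-x_2$. The general case follows on multiplying by a matrix in $C_\sigma$, since this operation normalizes $T$ and permutes the vertices and edges.

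**Lemma 1.** *For any $T$-invariant metric on $P$, every isometry $f$ commuting with $T$ belongs to $T$.*

*Proof.* The map $f$ preserves every vertex and every edge, since these are fixed sets of subgroups of $T$.

We first show that if two edges $F,F'$ contain a vertex $C_\tau$, then $f$ agrees on $F\cup F'$ with an element of $T$. After composing with an element of $T$, we may assume that $f$ fixes a point $A\in C_\tau$. It then fixes the orbit $C_\tau$ pointwise. On the normal planes of $C_\tau$ in $F$ and $F'$, the orthogonal map $df_A$ commutes with all rotations, so it is a rotation on each. By (c), composing with an element of $T_\tau$ makes both rotations trivial. The resulting isometry is the identity on the connected manifolds $F$ and $F'$, as required.

Now fix two distinct even permutations $\sigma,\sigma'$. For each odd $\tau$, choose $t_\tau\in T$ agreeing with $f$ on the two edges that join $C_\tau$ to $C_\sigma$ and $C_{\sigma'}$. The three elements $t_\tau$ agree on $C_\sigma\cup C_{\sigma'}$. Since $T_\sigma\cap T_{\sigma'}=\{1\}$, they all equal a single element $t$.

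Thus $f=t$ on all three edges containing $C_\sigma$. By (c), the tangent spaces of these edges span the tangent space of $P$ at a point of $C_\sigma$. Hence $f=t$. ∎

Let $W$ be the group of linear maps of $\mathfrak t$ generated by the permutations of the coordinates of $x$, those of $y$, and the swap $(x,y)\mapsto(y,x)$.

**Lemma 2.** *Let $n$ be a diffeomorphism of $P$ normalizing $T$, and let $\phi$ be the induced automorphism of $\mathfrak t$. Then $\phi=\pm w$ for some $w\in W$. If $\phi$ is a reflection, then it is a transposition of two coordinates of $x$ or of two coordinates of $y$.*

*Proof.* The map $\phi$ sends the isotropy algebra at $A$ to that at $n(A)$. By (a) and (b), it permutes the six planes $\mathfrak t_\sigma$, and hence the nine lines $\mathbb Rv_{ij}$.

Arrange these lines in a $3\times3$ array. Two distinct lines lie in a common $\mathfrak t_\sigma$ exactly when they are in different rows and different columns. So the rows and columns are precisely the triples of lines no two of which lie in a common $\mathfrak t_\sigma$. Therefore $\phi$ permutes these six triples. Two distinct triples are disjoint exactly when both are rows or both are columns. It follows that $\phi$ acts on the array by permuting rows, permuting columns and possibly transposing.

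Some $w\in W$ acts on the array in the same way. Then every $v_{ij}$ is an eigenvector of $w^{-1}\phi$. For each $\sigma$, the three vectors $v_{i\sigma(i)}$ span a plane and sum to zero, so they have the same eigenvalue. As $K_{3,3}$ is connected, all nine eigenvalues equal one number $\lambda$. The $v_{ij}$ span $\mathfrak t$, so $\phi=\lambda w$. An automorphism of a torus has determinant $\pm1$, so $\lambda=\pm1$.

Suppose that $\phi$ is a reflection. It has trace $2$, whereas a map interchanging the two summands $V$ has trace $0$. So $\phi$ preserves both summands, and is the identity on one of them. No permutation of coordinates acts on $V$ as $-\mathrm{id}$, so $\lambda=1$. On the other summand $\phi$ is both a permutation and a reflection, hence a transposition. ∎

## 3. Lifting isometries

Let $K$ be either $T$ or $Z$, and let $g$ be a $K$-invariant metric on $E$. The curvature forms of the connections on the circle bundle $\pi:P\to E$ make up one de Rham class. Let $\omega$ be its harmonic representative, and put
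$$G=\{f\in\operatorname{Iso}(E,g): f^*\omega=\omega\}.$$
An isometry homotopic to the identity preserves harmonic forms, so $G\supset\operatorname{Iso}_0(E,g)$.

**Lemma 3.** *For a suitable metric on $P$ there is a compact group of isometries $\widehat G\supset K$, with $S$ central in $\widehat G$, such that $\pi$ induces an isomorphism $\widehat G/S\cong G$.*

*Proof.* Choose a connection form $\theta$ with $d\theta=\pi^*\omega$. The connected group $K$ commutes with $S$ and preserves $\omega$. So by averaging we may assume that $\theta$ is $K$-invariant.

Let $\widehat G$ be the group of isometries of $\pi^*g+\theta^2$ that commute with $S$ and preserve $\theta$. It is compact and contains $K$, and each of its elements covers an element of $G$.

Conversely, let $f\in G$. The $S$-equivariant maps $\pi^{-1}(q)\to\pi^{-1}(f(q))$, for $q\in E$, form a principal circle bundle over $E$. Its induced connection has curvature $f^*\omega-\omega=0$. Since $E$ is simply connected, this bundle has a parallel section, unique up to $S$. The parallel sections are exactly the equivariant lifts of $f$ that preserve $\theta$, that is, the elements of $\widehat G$ covering $f$. ∎

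## 4. Proofs of Theorem 1 and Theorem A

The Lie algebra of $S$ is spanned by $\xi=(a',b')\in\mathfrak t$, where $a'$ and $b'$ are obtained from $a$ and $b$ by subtracting their common mean from each entry.

**Proof of Theorem 1.** Take $\widehat G$ from Lemma 3. By Lemma 1, $T$ is a maximal torus of its identity component $\widehat G_0$. So $\dim\widehat G=4+2r$, where $r$ is the number of root reflections.

By Lemma 2, each root reflection is one of the six coordinate transpositions. It fixes $\xi$, because $S$ is central. Exactly $m$ of the six transpositions fix $\xi$. Hence $r\le m$, and
$$\dim\operatorname{Iso}(E,g)=\dim\widehat G-1\le 3+2m .$$

If $g$ is $Z$-invariant, take $K=Z$. Then $\widehat G$ contains the connected group $Z$ of dimension $4+2m$. So $\widehat G_0=Z$ and $\operatorname{Iso}_0(E,g)=Z/S$. ∎

**Proof of Theorem A.** Eschenburg metrics are $Z$-invariant, so $\dim\operatorname{Iso}(E)=3+2m$. The number $m$ is unchanged by interchanging or reordering $a$ and $b$. We compute it for $a=(p_1,p_2,p_3)$ and $b=(0,0,\sum p_i)$.

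Suppose that two of the $p_i$ coincide. They are coprime, so up to order and overall sign $a=(1,1,p)$. Condition $(+)$ excludes $p=0$ and $p=-1$. Interchanging $a$ and $b$ and then replacing each entry $c$ by $1-c$ does not change the space, and replaces $p$ by $-p-1$. So $E=E_p$ for some $p\ge1$. In particular, $(1,1,-2)$ gives $E_1=A_{1,1}$. The following table therefore covers $\mathcal E_2$.

| $E$ | $a$ | $b$ | $m$ | $3+2m$ |
|---|---|---|---|---|
| $A_{1,1}$ | $(1,1,1)$ | $(0,0,3)$ | $3+1$ | $11$ |
| $\mathcal A-\{A_{1,1}\}$ | distinct entries | $(0,0,0)$ | $0+3$ | $9$ |
| $\mathcal E_1-\{A_{1,1}\}$ | $(1,1,p)$, $p\ge2$ | $(0,0,p+2)$ | $1+1$ | $7$ |
| $\mathcal E_2-(\mathcal E_1\cup\mathcal A)$ | distinct entries | $(0,0,s)$, $s\neq0$ | $0+1$ | $5$ |

This proves Theorem A. ∎

## 5. Supplement: the full isometry group

**Proof of Theorem 2.** Assume $(+)$ and take $K=Z$, so that $\widehat G_0=Z$. We first show that $\widehat G=Z$.

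Let $n\in\widehat G$. The maximal tori of $Z$ are conjugate, so after multiplying $n$ by an element of $Z$ we may assume that it normalizes $T$. By Lemma 2 it induces $\phi=\pm w$ on $\mathfrak t$, and $\phi$ fixes $\xi=(a',b')$. Condition $(+)$ has two consequences.

- We have $\max b'-\min b'>\max a'-\min a'$. So $w$ does not interchange the two summands.
- Since $0\in[\min a',\max a']$, no entry of $b'$ is zero. A triple that is a permutation of its negative has median zero, so the sign in $\phi=\pm w$ is $+$.

Thus $\phi$ is a pair of permutations, one fixing $a$ and the other fixing $b$. The corresponding permutation matrices, multiplied by their signs, give an element $h\in Z$ that also induces $\phi$. Then $h^{-1}n$ commutes with $T$, and so lies in $T$ by Lemma 1. Hence $\widehat G=Z$ and $G=Z/S$.

Finally, $H^1(P;\mathbb Z)=H^2(P;\mathbb Z)=0$. By the Gysin sequence, the Euler class of $\pi$ generates $H^2(E;\mathbb Z)\cong\mathbb Z$. So $\omega\ne0$, and every isometry sends $\omega$ to $\pm\omega$. The involution $\kappa$ acts on $S$ by inversion, so it reverses the Euler class and sends $\omega$ to $-\omega$. Therefore
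$$\operatorname{Iso}(E)=G\rtimes\langle\kappa\rangle=(Z/S)\rtimes\langle\kappa\rangle .\qquad ∎$$
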